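\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Nbb}{{\mathbb N}}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\af}{{\mathfrak a}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Projective space factors of spherical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
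We sharpen the generalized Mukai inequality for $\Qbb$-factorial spherical Fano varieties. Unless the variety has a factor $\Pbb^{\iota-1}$, its dimension $d$, Picard number $\rho$ and pseudo-index $\iota$ satisfy $(\iota-\frac12)\rho\leq d$. This bound is optimal for every $\iota$.
\end{abstract}

\bigskip

In this paper, a Fano variety is a normal complex projective variety $X$ such that $-K_X$ is an ample Cartier divisor. We write $d$ for its dimension, $\rho_X$ for its Picard number, and $\iota_X$ for its \emph{pseudo-index}, the least anticanonical degree of a rational curve. Its \emph{defect} is
$$\delta_X:=d-(\iota_X-1)\rho_X.$$
Our main result is the following.

\begin{teo}\label{main}
Let $X$ be a $\Qbb$-factorial spherical Fano variety with $\iota_X\geq2$.

(i) If $X$ has no direct factor $\Pbb^{\iota_X-1}$, then
$$\Bigl(\iota_X-\frac12\Bigr)\rho_X\leq d.$$

(ii) In general, $X\simeq(\Pbb^{\iota_X-1})^m\times X'$, where $X'$ is a point or a $\Qbb$-factorial spherical Fano variety, and
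$$\rho_{X'}\leq2\delta_X,\qquad \dim X'\leq(2\iota_X-1)\delta_X.$$

These bounds are optimal for all values of $\iota_X$ and $\delta_X$.
\end{teo}

L.~Bonavero, C.~Casagrande, O.~Debarre and S.~Druel \cite{BCDD} conjectured that $\delta_X\geq0$ for smooth $X$, with equality only for powers of $\Pbb^{\iota_X-1}$. For $\Qbb$-factorial varieties, this was proved by C.~Casagrande in the toric case \cite{Ca06}, by B.~Pasquier in the horospherical case \cite{Pa10}, by G.~Gagliardi and J.~Hofscheier in the symmetric case \cite{GH17}, and by these two authors with H.~Pearson in the spherical case \cite{GHP}. For all smooth Fano varieties, a proof is given in the recent preprint \cite{OAI}. Building on it, D.~Li \cite{Li} has classified the smooth Fano varieties of defect one, as conjectured by K.~Fujita \cite{Fu}.

Theorem \ref{main} contains the inequality and the equality case of the spherical conjecture, and it gives a splitting for every value of the defect. By \cite{AB04}, only finitely many varieties $X'$ occur once $\iota_X$ and $\delta_X$ are fixed. For $\iota_X=1$, the inequality in (i) becomes the known optimal bound $\rho_X\leq2d$ of \cite{Ca06,GH15}. So that bound and the Mukai inequality have a common refinement.

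Our starting point is the one of \cite{GH17,GHP}: a suitable point of the moment polytope gives a log canonical anticanonical divisor. The argument there compares the sum of its coefficients with $\iota_X\rho_X$ and with $d+\rho_X$. We round these coefficients up and improve both comparisons. The first improvement is combinatorial. The second uses J.~Koll\'ar's results on log canonical centers. We begin by recalling what we need about spherical Fano varieties (see \cite{Kn91,GH15}).

\bigskip

Let $G$ be a connected reductive group and $B$ a Borel subgroup. A normal $G$-variety is \emph{spherical} if it has an open $B$-orbit. From now on, $X$ is a $\Qbb$-factorial spherical Fano variety, $\rho=\rho_X$, and $\iota$ is an integer with $2\leq\iota\leq\iota_X$.

Let $\Delta$ be the set of $B$-stable prime divisors of $X$, and $M$ the lattice of weights of $B$-semi-invariant rational functions. Taking divisors embeds $M$ in $\Zbb^\Delta$, with quotient $\Cl(X)$. We write $\xi_D$ for the coordinates of $\xi\in M_\Rbb$. Let $\Tc\subset M_\Rbb$ be the cone on which all $G$-invariant valuations are non-positive. It is rational, polyhedral and strictly convex.

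M.~Brion's anticanonical divisor \cite{Br97} is $\sum_{D\in\Delta}a_DD$, where the $a_D$ are positive integers and $a_D=1$ if $D$ is $G$-stable. Set
$$s_D(\xi):=a_D+\xi_D,\qquad P:=\{\xi\in M_\Rbb\mid s_D(\xi)\geq0\ \ \forall D\in\Delta\}.$$
A face of the polytope $P$ is \emph{supported} if its normal cone meets the interior of the valuation cone. Equivalently, $(\xi+\Tc)\cap P=\{\xi\}$ for a point $\xi$ of its relative interior. Faces of supported faces are supported, and supported vertices correspond to closed orbits. We will use three facts.

\begin{itemize}
\item[(P1)] At a supported vertex, exactly $\rho$ of the $s_D$ are non-zero, and the corresponding divisors form a basis of $\Cl(X)_\Qbb$. This is the criterion for $\Qbb$-factoriality.
\item[(P2)] These non-zero values are at least $\iota_X$ \cite[Proposition 4.2]{GH17}.
\item[(P3)] The lattice length of a supported edge is the anticanonical degree of a rational curve \cite[Section 3]{Br93}. So it is at least $\iota_X$.
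\end{itemize}

Take a linear form that is positive on $\Tc\setminus\{0\}$, and a vertex $\theta$ of $P\cap\Tc$ where it is maximal. Define
$$p_D:=s_D(\theta),\qquad \Delta_+:=\{D\in\Delta\mid p_D>0\}.$$
Let $F$ and $\Tc_\theta$ be the smallest faces of $P$ and of $\Tc$ that contain $\theta$. By maximality, $(\theta+\Tc)\cap P=\{\theta\}$, so $F$ is supported. Since $\theta$ is a vertex of $P\cap\Tc$, we also have
\begin{equation}\label{vertex}
\operatorname{span}(\Tc_\theta)\cap\Rbb^{\Delta_+}=\{0\}.
\end{equation}
By (P1)--(P3), the face $F$, with the point $\theta$ and the functions $(s_D)_{D\in\Delta_+}$, is an object of the following kind.

\begin{defi}\label{weighted}
Consider a real affine space with a lattice $\Lambda$ in its space of directions, and finitely many affine functions $(s_i)_{i\in I}$ whose slopes along $\Lambda$ are integers. A \emph{weighted polytope} is a bounded set $F=\{s_i\geq0\ \forall i\}$, together with a point $\theta$ such that all $p_i:=s_i(\theta)$ are positive, satisfying the following conditions.

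(1) At every vertex, exactly $\rho:=|I|-\dim F$ of the $s_i$ are non-zero, and their values are at least $\iota$.

(2) Every edge has lattice length at least $\iota$.

A \emph{block} is a subset $J\subset I$ with three properties:
\begin{itemize}
\item the $p_i$, $i\in J$, are integers;
\item $\sum_{i\in J}s_i$ is the constant function $\iota$;
\item for distinct $i,i'\in J$, there is a vector of $\Lambda$ along which $s_i$ has slope $1$, $s_{i'}$ has slope $-1$, and all the other functions have slope $0$.
\end{itemize}
\end{defi}

Distinct blocks are disjoint. At any vertex, exactly one function of a given block is non-zero. Theorem \ref{main} will follow by combining two estimates.

\begin{prop}\label{lower}
A weighted polytope with $t$ blocks satisfies
$$\sum_{i\in I}\lceil p_i\rceil\geq\iota\rho+\frac{\rho-t}{2}.$$
\end{prop}

\begin{prop}\label{upper}
Suppose that $X$ has no direct factor $\Pbb^{\iota-1}$, and let $t$ be the number of blocks of its weighted polytope $F$. Then
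$$\sum_{D\in\Delta_+}\lceil p_D\rceil\leq d+\rho-\frac t2.$$
\end{prop}

We need coordinates at a vertex $v$, either of a weighted polytope or a supported vertex of $P$. Call an index $i$ a \emph{row} if $b_i:=s_i(v)>0$, and a \emph{column} otherwise. For each column $k$, let $e_k$ be the primitive direction of the edge at $v$ along which $s_k$ increases. At the point $v+\sum_k\lambda_ke_k$ we have
\begin{equation}\label{tableau}
s_k=m_k\lambda_k\quad(k\text{ a column}),\qquad s_i=b_i-\sum_kc_{ik}\lambda_k\quad(i\text{ a row}),
\end{equation}
with integers $m_k\geq1$ and $c_{ik}$. A row $i$ is \emph{short} if $b_i<2\iota$, and \emph{long} otherwise.

\begin{lem}\label{short}
Let $j$ be a short row with $c_{jk}>0$. In the case of $P$, suppose that the edge of direction $e_k$ is supported. Then $s_j$ vanishes at the other end of this edge, $c_{jk}=1$, and $c_{j'k}\leq0$ for every other short row $j'$.
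\end{lem}

\begin{proof}
Let $\ell\geq\iota$ be the length of the edge. At its other end, $s_j=b_j-c_{jk}\ell<\iota$, so this value is $0$. Then $c_{jk}\ell<2\iota$ gives $c_{jk}=1$. Finally, only one of the functions that are non-zero at $v$ vanishes at an adjacent vertex.
\end{proof}

The vertex chosen in the next proof plays the role of the special facet of \cite{Ob}. A related minimization is used in \cite{HN}. The random ordering comes from the classical proof of the Caro--Wei bound in graph theory.

\begin{proof}[Proof of Proposition \ref{lower}]
We argue by induction on $\rho$. If $\rho=0$, then $I$ is empty. Otherwise, choose a vertex $v$ where $\sum_{i\in I}s_i$ is minimal. For a short row $j$, let $K_j$ be the set of columns $k$ with $c_{jk}>0$. By Lemma \ref{short}, these sets are disjoint.

\medskip
\emph{Case 1: there is a short row $j$ such that $c_{ik}=0$ for all $k\in K_j$ and all rows $i\neq j$.} (The set $K_j$ may be empty.)

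Put $J=\{j\}\cup K_j$, and let $F'$ be the face where $s_k=0$ for all $k\in K_j$. In the affine span of $F'$, the inequality $s_j\geq0$ follows from the others. The projection onto this span along the $e_k$, $k\in K_j$, preserves every $s_i$ with $i\notin J$. Hence $F'$ is a weighted polytope with index set $I\setminus J$, with the same numbers $p_i$, and with $\rho-1$ in place of $\rho$.

Call a block of $F'$ \emph{linked} if it contains a column $k$ with $c_{jk}\neq0$. Such a column has $m_k=1$ and $p_k\geq1$. Let $t_1$ be the number of linked blocks of $F'$, and $t_0$ the number of other blocks. The latter are also blocks of $F$. Evaluating \eqref{tableau} at $\theta$, we find that the integer $\eta:=\sum_{i\in J}\lceil p_i\rceil-\iota$ satisfies
\begin{equation}\label{eta}
\eta\geq\sum_{i\in J}p_i-b_j=\sum_{k\in K_j}p_k\Bigl(1-\frac1{m_k}\Bigr)+\sum_{k\notin K_j}\frac{|c_{jk}|\,p_k}{m_k}\geq t_1.
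\end{equation}
By induction,
$$2\Bigl(\sum_{i\in I}\lceil p_i\rceil-\iota\rho\Bigr)\geq\rho-1-t_0-t_1+2\eta.$$
If $\eta\geq1$, then $2\eta\geq1+t_1$, and we conclude because $t\geq t_0$. If $\eta=0$, then \eqref{eta} shows that $t_1=0$ and that $J$ is a block of $F$. So $t\geq t_0+1$, and we conclude again.

\medskip
\emph{Case 2: every short row $j$ has a column $k(j)\in K_j$ with a non-zero entry in another row.}

For a column $k$, set $\varepsilon_k=1-\frac1{m_k}\sum_ic_{ik}$. By the choice of $v$, we have $\varepsilon_k\geq0$. Summing \eqref{tableau} at $\theta$ gives $\sum_{I}p_i=\sum_{\rm rows}b_i+\sum_kp_k\varepsilon_k$. Since $p_k\varepsilon_k+\lceil p_k\rceil-p_k\geq\min(1,\varepsilon_k)$, we get
\begin{equation}\label{sum}
\sum_{i\in I}\lceil p_i\rceil-\iota\rho\geq\beta+\sum_k\min(1,\varepsilon_k),\qquad\text{where }\beta:=\sum_{i\text{ long}}(b_i-\iota).
\end{equation}

Consider the entries of the column $k(j)$ outside the row $j$. Let $n_j^+$ be the sum of the positive ones, which all lie in long rows, and let $-n_j^-$ be the sum of the negative ones. If $n_j^->n_j^+$, then $\varepsilon_{k(j)}\geq1$. Let $L$ be the set of the remaining short rows. For $j\in L$ we have $n_j^+\geq\max(1,n_j^-)$. We claim that
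\begin{equation}\label{beta}
\beta\geq\iota|L|/2.
\end{equation}

Fix a long row $i$ and a total order on $L_i:=\{j\in L\mid c_{i,k(j)}>0\}$. Let $U$ be the set of those $j\in L_i$ that come after every $j'\in L_i$ with $c_{j',k(j)}<0$. If $j'$ precedes $j$ in $U$, then $c_{j,k(j')}=0$.

Starting from $v$, we follow one edge for each $j\in U$, in increasing order: the edge along which $s_{k(j)}$ becomes positive. The previous steps have not changed $s_j$, and on this edge $s_j=b_j-\lambda_{k(j)}$. By Lemma \ref{short}, the step ends where $s_j=0$. So it replaces $k(j)$ by $j$ in the set of vanishing functions.

At the last vertex, the only non-zero coordinates are the $\lambda_{k(j)}$, $j\in U$. The equations $s_j=0$ give $\lambda_{k(j)}\geq b_j\geq\iota$. As $s_i$ is still non-zero there,
$$b_i-\iota\geq\iota\sum_{j\in U}c_{i,k(j)}.$$
If the order is chosen uniformly at random, then $j\in U$ with probability at least $1/(1+n_j^-)$. Averaging, and summing over the long rows, we obtain
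$$\beta\geq\iota\sum_{j\in L}\frac{n_j^+}{1+n_j^-},$$
which implies \eqref{beta}.

Let $r$ be the number of long rows. We also have $\beta\geq\iota r$. Since $\iota\geq2$, this and \eqref{beta} give $\beta\geq r+|L|/2$. So the right-hand side of \eqref{sum} is at least $r+|L|/2+(\rho-r-|L|)\geq\rho/2$.
\end{proof}

To prove Proposition \ref{upper}, we pass to the Cox ring $R$ of $X$ (see \cite{Br07}). The variety $Z=\Spec R$ has dimension $d+\rho$. After replacing $G$ by a finite cover, $Z$ is spherical under $G\times T$, where $T$ is the identity component of $\operatorname{Hom}(\Cl(X),\Cbb^*)$. In particular $Z$ is Cohen--Macaulay. It has a unique $T$-fixed point $o$.

Let $y_D\in R$ be the canonical section of $D$. Then $R=\bigoplus_{s\in\Nbb^\Delta}V_s$, where $V_s$ is the simple $G\times T$-module with highest weight vector $y^s$. These modules are pairwise non-isomorphic, and by \cite[Section 5]{Kn91},
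\begin{equation}\label{tails}
V_sV_{s'}\subset\bigoplus_{\tau\in\Tc\cap M}V_{s+s'-\tau}.
\end{equation}
We write $V_D$ for the module generated by $y_D$.

A $G\times T$-invariant valuation $\nu$ takes the value $\sum_Ds_D\nu_D$ on $V_s\setminus\{0\}$, where $\nu_D:=\nu(y_D)$. It is non-positive on $\Tc$. Brion's anticanonical divisor on $Z$ is $\sum a_D\dv(y_D)$, and on an equivariant resolution every stable divisor appears in Brion's divisor with coefficient one. Hence, if $\nu$ is divisorial and has a center on $Z$, its log discrepancy is
\begin{equation}\label{disc}
A(\nu)=\sum_Da_D\nu_D\geq\sum_Dp_D\nu_D.
\end{equation}
The inequality holds because $\theta\in\Tc$.

For each $D\in\Delta_+$, take $\lceil p_D\rceil$ general elements of $V_D$. Give coefficient $1$ to the divisors of $\lfloor p_D\rfloor$ of them, and coefficient $p_D-\lfloor p_D\rfloor$ to the remaining one, if there is one. By \eqref{disc} and Bertini's theorem on an equivariant log resolution, the resulting boundary $\Theta$ is log canonical. This is the construction of \cite{GHP}, carried out on $Z$.

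We will use the following consequence of \cite[Theorem 18.22]{Ko92} and adjunction.

\begin{itemize}
\item[(C)] Let $(Z,\sum\alpha_i\dv f_i)$ be log canonical, with $\alpha_i\geq0$, and let $O$ be an irreducible subvariety on which all the regular functions $f_i$ vanish. Then $\sum\alpha_i\leq\operatorname{codim}O$. If equality holds and all $\alpha_i=1$, then $Z$ is smooth at the generic point of $O$, and the $f_i$ are local parameters there.
\end{itemize}

Let $J_1,\dots,J_t\subset\Delta_+$ be the blocks of $F$, and let $\Delta_0$ be the complement of their union in $\Delta_+$. Fix a vertex $v$ of $F$. Each $J_j$ contains exactly one row, which we also denote by $j$. It has $b_j=\iota$, so it is short. The rows form a basis of $\Cl(X)_\Qbb$, and the coordinates along these $t$ rows define a map
$$w=(w_1,\dots,w_t):\Cl(X)\longrightarrow\Qbb^t.$$
For a column $k$, corresponding to a divisor $D_k$, we have $w_j(D_k)=c_{jk}/m_k$. Let $h_1,\dots,h_t$ be the standard basis of $\Qbb^t$. Then $w=h_j$ on $J_j$ and $w=0$ on $\Delta_0$, so that $w(-K_X)=\iota\sum h_j$.

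We grade $R$ by $w$, and denote by $T_w\subset T$ the corresponding subtorus. Let $\af_j$ be the ideal generated by $R_{h_j}$. Set $S=\Spec R_0$; the image of $o$ in $S$ is again denoted by $o$.

\begin{lem}\label{valuation}
Let $\nu$ be a $G\times T$-invariant divisorial valuation with a center on $Z$, and let $\pi_j=\nu(\af_j)$. Then $A(\nu)\geq\iota\sum_j\pi_j$. If equality holds, then $\nu_D=\sum_j\pi_jw_j(D)$ for all $D\in\Delta$.
\end{lem}

\begin{proof}
Put $\mu_D=\nu_D-\sum_j\pi_jw_j(D)$. The linear forms $\mu$ and $\nu$ agree on $M$, so $\mu$ is non-positive on $\Tc$. Moreover $\mu_D\geq0$ for $D\in\Delta_+$. Therefore
\begin{equation}\label{mu}
A(\nu)-\iota\sum_j\pi_j=\sum_Da_D\mu_D\geq\sum_Dp_D\mu_D\geq0.
\end{equation}
Suppose that the left-hand side is zero. Then $\mu$ vanishes on $\Delta_+$, which contains all the rows. So $\mu(e_k)=m_k\mu_{D_k}$ for every column $k$ of $P$ at $v$. Let us show that these numbers are non-negative.

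Suppose first that the edge of direction $e_k$ is supported. Choose monomials $z_j\in R_{h_j}$ with $\nu(z_j)=\pi_j$, and consider the regular function
$$y_{D_k}^{m_k}\prod_{j\,:\,c_{jk}<0}z_j^{-c_{jk}},$$
where $j$ runs over $\{1,\dots,t\}$. By Lemma \ref{short}, its weight is $0$ or some $h_j$. Its valuation is accordingly at least $0$ or at least $\pi_j$. In both cases this says that $\mu(e_k)\geq0$.

Now let $k$ be arbitrary, and let $C$ be the cone generated by all the edge directions at $v$. As $v$ is supported, $C\cap\Tc=\{0\}$, so $(e_k+\Tc)\cap C$ is compact. It therefore contains a vector $e$ with $(e+\Tc)\cap C=\{e\}$. For small $\epsilon>0$, the point $v+\epsilon e$ lies on a supported face. So $e$ is a non-negative combination of directions of supported edges, and $\mu(e_k)\geq\mu(e)\geq0$.

Thus all $\mu_D$ are non-negative. Since $\sum a_D\mu_D=0$ by \eqref{mu}, they all vanish.
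\end{proof}

For each $j$, fix a finite-dimensional $G\times T$-submodule $E_j\subset R_{h_j}$ that generates $\af_j$ and contains the $V_D$, $D\in J_j$. Let $\Xc_j$ be a set of $\iota$ general elements of $E_j$, and put $\Xc=\Xc_1\sqcup\dots\sqcup\Xc_t$. By Lemma \ref{valuation}, the pair $(Z,\sum_{x\in\Xc}\dv x)$ is log canonical. The next lemma is what allows us to round up the $p_D$.

\begin{lem}\label{rounding}
Let $\Ac\subset\Xc$, and let $Z_1$ be an irreducible component, containing $o$, of the zero set of $\Ac$. Then the image of $Z_1$ in $S$ has dimension at least $n_0:=\sum_{D\in\Delta_0}\lceil p_D\rceil$.
\end{lem}

\begin{proof}
Let $f=(f_1,\dots,f_{n_0})$ be the elements of the $V_D$, $D\in\Delta_0$, that were used to define $\Theta$. They belong to $R_0$. So it is enough to prove:

\begin{itemize}
\item[($*$)] every component through $o$ of the zero set of $\Ac$ has codimension $|\Ac|$, and $f_1,\dots,f_{n_0}$ are algebraically independent on it.
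\end{itemize}

\emph{Step 1: specialization.} Suppose that $Z$, $o$, $\Ac$ and $f$ vary in a flat family over a smooth curve, the functions vanishing along $o$. If ($*$) holds for one fiber, then it holds for a general fiber.

Indeed, after a finite base change, a component through $o$ in a general fiber extends to an irreducible family $\mathcal Z_1$ containing the section $o$. The special fiber of $\mathcal Z_1$ has the same pure codimension as its general fiber, which is at most $|\Ac|$. So it contains a component through $o$ of the special zero set, and this codimension is $|\Ac|$. By semicontinuity of fiber dimension, the map from $\mathcal Z_1$ to the product of $\Cbb^{n_0}$ and the curve is then dominant.

We may therefore replace each $\Xc_j$ by the $\iota$ elements of the $V_D$, $D\in J_j$, that were used to define $\Theta$.

\medskip
\emph{Step 2: degeneration of $Z$.} Choose an integral linear form $\kappa$ on $\Zbb^\Delta$ that is non-positive on $\Tc$ and satisfies $\Tc\cap\kappa^\perp=\Tc_\theta$. By \eqref{tails},
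$$\mathcal R:=\bigoplus_{s\in\Nbb^\Delta,\ q\geq-\kappa(s)}V_s\,z^q$$
is a subalgebra of $R[z,z^{-1}]$. Its highest weight vectors are the monomials in $z$ and the $y'_D:=y_Dz^{-\kappa(D)}$. So $\Spec\mathcal R$ is a spherical variety, flat over $\Spec\Cbb[z]$. Its general fiber is $Z$, and its special fiber $Z_\theta$ is normal.

Formula \eqref{disc} applies to $\Spec\mathcal R$, which has the additional stable divisor $Z_\theta$. Since $\kappa(\theta)=0$, it reads
$$A(\nu)=\nu(z)+\sum a_D\nu(y'_D)\geq\nu(z)+\sum p_D\nu(y'_D).$$
Extend each element of $V_D$ to the family by multiplying it by $z^{-\kappa(D)}$. By adjunction, the limit of $\Theta$ is a log canonical boundary on $Z_\theta$. By Step 1, it suffices to prove ($*$) on $Z_\theta$.

\medskip
\emph{Step 3.} Let $Z_1\subset Z_\theta$ be a component through $o$ of the zero set of $\Ac$. By (C), it has codimension $|\Ac|$. Let $O$ be a component of the subset of $Z_1$ where all the $f_i$ of coefficient $1$ vanish. By (C) again, $O$ has codimension $\sum_{D\in\Delta_0}\lfloor p_D\rfloor$ in $Z_1$, and none of the $f_i$ of fractional coefficient vanishes identically on $O$.

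In the multiplication law \eqref{tails} of $Z_\theta$, only elements $\tau$ of $\Tc_\theta$ occur. So the torus with character group $\Zbb^\Delta/(\Zbb^\Delta\cap\operatorname{span}\Tc_\theta)$ acts on $Z_\theta$. All our functions are eigenvectors for this torus, so it preserves $O$. The $f_i$ of fractional coefficient belong to distinct $V_D$ with $D\in\Delta_+$. By \eqref{vertex}, their characters are linearly independent. Hence they are algebraically independent on $O$.

At a general point of $O$, the fiber of $f:Z_1\to\Cbb^{n_0}$ thus has codimension $n_0$. This proves ($*$).
\end{proof}

We now ask how many elements of $\Xc$ can vanish together on a projective quotient of $Z$. Choose a general character of $T_w$ with positive coordinates. Its semistable locus $Z^{ss}$ consists of stable points, and contains the open set where no $\af_j$ vanishes. The quotient $Y=Z^{ss}/T_w$ has dimension $d+\rho-t$. The morphism $Y\to S$ is projective with connected fibers.

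Let $\hat Y\to Y$ be a log resolution on which the $E_j$ define base point free linear systems. Each $x\in E_j$ gives a member $H_x$ of the corresponding system. We say that $\Ac\subset\Xc$ is \emph{independent} if $\bigcap_{x\in\Ac}H_x$ meets the fiber of $\hat Y\to S$ over $o$. Since $\Xc$ is general, this depends only on the numbers $|\Ac\cap\Xc_j|$.

\begin{lem}\label{matroid}
The independent subsets of $\Xc$ form a matroid whose circuits are pairwise disjoint.
\end{lem}

\begin{proof}
We use the following results \cite[Theorem 4.40 and Proposition 4.37]{Ko13}. Let $(Y',\Gamma')$ be a dlt pair, projective with connected fibers over $S$, such that $K_{Y'}+\Gamma'$ is $\Qbb$-linearly trivial over $S$. Then:

\begin{itemize}
\item[(K1)] the log canonical centers that are minimal among those meeting the fiber over $o$ all have the same dimension;
\item[(K2)] the intersection of $\lfloor\Gamma'\rfloor$ with this fiber has at most two connected components.
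\end{itemize}

Let $\Ac\subset\Xc$. Give coefficient $\alpha_x=1$ to the elements of $\Ac$. Add further general elements of the $E_j$, with coefficient $\alpha_x=1/2$, until the total coefficient for each $j$ is $\iota$. The pair $(Z^{ss},\sum\alpha_x\dv x)$ descends to a log canonical pair $(Y,\Gamma_\Ac)$. Here $\Gamma_\Ac$ is effective and includes the branch divisor. As $w(-K_X)=\iota\sum h_j$, we have $K_Y+\Gamma_\Ac\sim_\Qbb0$.

The crepant pull-back of $\Gamma_\Ac$ to $\hat Y$ has the form $\Gamma+\sum\alpha_xH_x$, where $\Gamma$ does not depend on the chosen sections. We may assume that its support has simple normal crossings.

All coefficients of $\Gamma$ are less than $1$. Indeed, a valuation for which equality holds in Lemma \ref{valuation} is positive on all functions whose weight has positive coordinates. So its center does not meet $Z^{ss}$. An equivariant log resolution then shows that $(Z^{ss},\prod_j\af_j^{\iota})$ is klt, which is the assertion.

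Call the components of the intersections of the $H_x$, $x\in\Ac$, the \emph{strata} of $\Ac$; we include $\hat Y$ itself. Raise the coefficients of the exceptional divisors of $\hat Y\to Y$ to $1-\epsilon$, and run the minimal model program over $Y$. This yields a crepant dlt model of $(Y,\Gamma_\Ac)$. The program is an isomorphism outside the exceptional divisors, and these contain no stratum. So the log canonical centers of the model are the birational transforms of the strata.

By (K1), the strata of $\Ac$ that are minimal among those meeting the fiber over $o$ all have the same dimension. Hence all maximal independent subsets of $\Ac$ have the same cardinality. As $\Ac$ is arbitrary, we have a matroid.

Next, suppose that $\Ac_0\cup\{x_i\}$ is a basis of the matroid for three distinct elements $x_1,x_2,x_3\notin\Ac_0$. Replace $(S,o)$ by an \'etale neighborhood, so that each stratum of $\Xc$ has connected or empty fiber over $o$. Let $W$ be a component of $\bigcap_{x\in\Ac_0}H_x$ that meets this fiber. By (K1), applied to $\Ac_0\cup\{x_i\}$, each $W\cap H_{x_i}$ meets the fiber as well.

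Consider the transform of $W$ on the dlt model for $\Xc$. By adjunction it is a dlt pair, to which (K2) applies after Stein factorization. Its reduced boundary has at least three components that meet the fiber over $o$. No two components meet each other in this fiber, since that would give an independent set larger than a basis. This contradicts (K2).

Finally, fix a basis. By what we have just shown, no element of it lies in two fundamental circuits. So the fundamental circuits are disjoint. The matroid is then the direct sum of these circuits and of coloops, and it has no other circuit.
\end{proof}

\begin{lem}\label{splitting}
If some $\Xc_j$ is dependent, then $X\simeq\Pbb^{\iota-1}\times X'$, where $X'$ is a spherical $G$-variety.
\end{lem}

\begin{proof}
Let $O$ be a component through $o$ of the zero set of $\Xc_j$ in $Z$. Apply (C) to the pair $(Z,\sum_{x\in\Xc}\dv x)$. It shows that $O$ has codimension $\iota$, that $\Xc_j$ is a regular system of parameters at its generic point, and that no $\af_{j'}$ with $j'\neq j$ vanishes on $O$.

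The ideal $\af_j$ vanishes on $O$. Otherwise, the general points of $O$ would give common points of the $H_x$, $x\in\Xc_j$. The image of $\bigcap_{x\in\Xc_j}H_x$ in $S$ is closed, so it would contain $o$, and $\Xc_j$ would be independent.

Thus $O$ is a component of the zero set of $\af_j$, and it is $G\times T$-stable. The order of vanishing $\nu$ along $O$ satisfies $A(\nu)=\iota$, $\nu(\af_j)=1$, and $\nu(\af_{j'})=0$ for $j'\neq j$. By Lemma \ref{valuation}, $\nu_D=w_j(D)$ for all $D$. Hence $w_j$ grades $R$ by non-negative integers, and the ideal of $O$ is the part $R^+$ of positive degree. Let $R^0$ be the part of degree zero.

In particular, $O$ is the only component through $o$. The zero scheme of $\Xc_j$ is Cohen--Macaulay and generically reduced near $o$. So $\Xc_j$ generates $R^+$ near $o$. Let $\mathfrak m$ be the ideal of $o$, and let $V$ be the sum of the $V_s\subset R^+$ that are not contained in $\mathfrak mR^+$. Then $\dim V\leq\iota$, and $V$ generates $R$ over $R^0$ by the graded Nakayama lemma. Since $O=\Spec R^0$ has codimension $\iota$, we get
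$$\dim V=\iota,\qquad R=R^0\otimes\Sym V.$$

Let $D\in J_j$, and suppose that $V_D\subset\mathfrak m^2$. By \eqref{tails}, $D=s+s'-\tau$ with $s,s'\in\Nbb^\Delta\setminus\{0\}$ and $\tau\in\Tc$. Then $\tau\neq0$, and $\theta+\epsilon\tau\in P$ for small $\epsilon>0$. This contradicts the choice of $\theta$. So $V_D\subset V$. Moreover, (C) applied to $\Theta$ along the zero set of $V_D$ gives $\dim V_D\geq p_D$. As $\sum_{D\in J_j}p_D=\iota$, it follows that $V=\bigoplus_{D\in J_j}V_D$.

By the definition of a block, all the divisors of $J_j$ have the same class $H$ in $\Cl(X)$. Write $-K_X=\iota H+H'$, so that $w_j(H')=0$. Then
$$H^0(X,-qK_X)=\Sym^{q\iota}V\otimes H^0(X,qH')\qquad(q\geq0).$$
The anticanonical ring of $X$ is therefore a Segre product, and $X\simeq\Pbb^{\iota-1}\times X'$ with $X'=\operatorname{Proj}\bigoplus_qH^0(X,qH')$. The projection onto $X'$ is equivariant, so $X'$ is spherical.
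\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
By Lemma \ref{splitting}, every $\Xc_j$ is independent. In particular every circuit has at least two elements.

Suppose that a circuit contains $x\in\Xc_j$ but not $x'\in\Xc_j$. Exchanging $x$ and $x'$ gives a second circuit that meets the first, which contradicts Lemma \ref{matroid}. So every circuit is a union of at least two of the $\Xc_j$, and there are at most $t/2$ circuits. Removing one element from each, we obtain an independent set $\Ac$ with $|\Ac|\geq\iota t-t/2$.

Let $W$ be a component of $\bigcap_{x\in\Ac}H_x$ that meets the fiber over $o$. Since the $H_x$ are general, $W$ meets the open set where $\hat Y\to Y$ is an isomorphism and no $\af_j$ vanishes. So it comes from a component $Z_1\subset Z$ of the zero set of $\Ac$. This component is closed and $T_w$-stable. Its image in $S$ is therefore closed, and equal to the image of $W$. As $o\in Z$ is the only closed $T_w$-orbit over $o\in S$, it belongs to $Z_1$. Lemma \ref{rounding} now gives
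$$\sum_{D\in\Delta_0}\lceil p_D\rceil\leq\dim W=d+\rho-t-|\Ac|\leq d+\rho-\iota t-\frac t2.$$
The blocks contribute exactly $\iota t$ to $\sum_{D\in\Delta_+}\lceil p_D\rceil$, and the proposition follows.
\end{proof}

We can now put the two estimates together.

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ has no direct factor $\Pbb^{\iota-1}$, Propositions \ref{lower} and \ref{upper} give
$$\iota\rho+\frac{\rho-t}2\leq d+\rho-\frac t2,$$
that is, $(\iota-\frac12)\rho\leq d$. Taking $\iota=\iota_X$ proves (i).

For (ii), keep $\iota=\iota_X$. If the inequality fails for $X$, then the proof of Proposition \ref{upper} shows that Lemma \ref{splitting} applies. The complementary factor is a point or a $\Qbb$-factorial spherical Fano variety of pseudo-index at least $\iota$, so we can repeat the argument. Removing a factor $\Pbb^{\iota-1}$ does not change the number $d-(\iota-1)\rho$. We end with a variety $X'$ such that
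$$\dim X'-(\iota-1)\rho_{X'}=\delta_X\qquad\text{and}\qquad\Bigl(\iota-\frac12\Bigr)\rho_{X'}\leq\dim X'.$$
These two relations give both bounds in (ii).

Finally, let $W_\iota\subset\Pbb^\iota\times\Pbb^\iota$ be the variety of incident points and hyperplanes. It is a flag variety of dimension $2\iota-1$, Picard number $2$ and pseudo-index $\iota$. For $\delta\geq1$, the power $(W_\iota)^\delta$ has no factor $\Pbb^{\iota-1}$, since each of its contractions onto a variety of Picard number one has image $\Pbb^\iota$. It gives equality in (i). The variety $(\Pbb^{\iota-1})^m\times(W_\iota)^\delta$ has defect $\delta$ and gives equality in (ii).
\end{proof}

\begin{rem}
We have not classified the cases of equality in Theorem \ref{main} (i). One may also ask whether the stronger bound $\iota_X\rho_X\leq d+1$ holds for every $\Qbb$-factorial spherical Fano variety with $\iota_X\geq2$ that is not a product at all. Our proof does not give this, because it produces a direct factor only from a circuit made of a single $\Xc_j$.
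\end{rem}

\end{document}
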